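\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\s}{\mathbf s}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Locally toroidal regular polytopes of rank six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMullen and Schulte conjectured that the universal regular polytope $\{\{3,3,3,4\},\{3,3,4,3\}_\s\}$ exists for every parameter vector $\s$, and that it is infinite apart from three known cases. We prove the conjecture for every $\s$ other than $(4,0,0,0)$ and $(3,3,0,0)$. For these two vectors we prove existence and leave finiteness open. We also show that the universal locally toroidal polytopes of the other two Schl\"afli types of rank six exist and are infinite once their parameters exceed small explicit bounds.
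\end{abstract}
\maketitle

\noindent \textbf{2020 Math Subj. Class:} 52B15, 51M20, 51E24, 20F55.

\section{Introduction}
The classification of the finite universal locally toroidal regular polytopes is a problem that goes back to Gr\"unbaum~\cite{Gr}. Such polytopes have rank four, five or six. Most of the classification in ranks four and five is carried out in~\cite[Chapters 10--12]{ARP}. In rank six there are three Schl\"afli types up to duality, namely
\[\{3,3,3,4,3\},\qquad \{3,3,4,3,3\},\qquad \{3,4,3,3,4\}.\]
For each of them McMullen and Schulte found finite examples and conjectured that there are no others (see~\cite{MS96} and~\cite[Sections 12C--12E]{ARP}). Schulte and Weiss include the question in their list of open problems~\cite{SW}. For the first type, the conjecture says that
\[\mathcal P_\s:=\{\{3,3,3,4\},\{3,3,4,3\}_\s\}\]
exists for all $\s=(s,0,0,0)$ and $\s=(s,s,0,0)$ with $s\geq2$, and is finite only when $\s$ is $(2,0,0,0)$, $(2,2,0,0)$ or $(3,0,0,0)$.

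Monson and Schulte~\cite{MoS} later constructed finite polytopes of these types by modular reduction. Pasechnik~\cite{Pa} corrected the list for the second type, and found a new finite universal polytope related to the Fischer group $Fi_{22}$. We know of no earlier proof that any of the polytopes $\mathcal P_\s$ is infinite.

Fernandes, Leemans and Weiss~\cite{FLW} study hypertopes, whose groups are C-groups with arbitrary diagrams. By enlarging a fundamental region, they pass from a locally toroidal polytope of rank four to a C-group with a non-linear diagram that is finite exactly when the polytope is. This runs the twisting operations of~\cite{ARP} backwards. We take a similar step in rank six when $s$ is even: we enlarge the fundamental region until the toroidal relation can be read on the diagram. When $s$ is odd, we replace the walls of the enlarged region by a periodic family of hyperplanes, weighted so that the toroidal relation does not see them.

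In Section~\ref{sec2}, we recall the facts we need on C-groups and describe the Coxeter group $[3,3,3,4,3]$ by its action on a lattice.
In Section~\ref{sec3}, we show that $\mathcal P_\s$ always exists.
Sections~\ref{sec4} and~\ref{sec5} deal with even and odd parameters. They lead to our main result, Theorem~\ref{main}, which is summarised in Table~\ref{tab}. It reduces the conjecture to two parameter vectors, which we have not been able to decide.
In Section~\ref{sec6}, we turn to the other two types. Theorem~\ref{others} shows in particular that a finite universal locally toroidal polytope of type $\{3,3,4,3,3\}$ has a parameter at most $4$.
Section~\ref{sec7} lists what remains open.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$s$ & $\s=(s,0,0,0)$ & $\s=(s,s,0,0)$\\
\hline
$2$ & finite \cite{ARP} & finite \cite{ARP}\\
$3$ & finite \cite{ARP} & open\\
$4$ & open & infinite\\
$\geq5$ & infinite & infinite\\
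\hline
\end{tabular}
\medskip
\caption{The universal polytopes $\mathcal P_\s$}\label{tab}
\end{table}

\section{C-groups and the group $[3,3,3,4,3]$}\label{sec2}
A {\em C-group} is a group generated by involutions $\rho_0,\ldots,\rho_{r-1}$ that have the {\em intersection property}
\[\langle\rho_i : i\in I\rangle\cap\langle\rho_j : j\in J\rangle=\langle\rho_k : k\in I\cap J\rangle\quad\text{for all }I,J.\]
It is a {\em string C-group} if non-consecutive generators commute. String C-groups are the automorphism groups of regular polytopes. We call $\langle\rho_0,\ldots,\rho_{r-2}\rangle$ the {\em facet group} and $\langle\rho_1,\ldots,\rho_{r-1}\rangle$ the {\em vertex group}.

\begin{proposition}\cite[Proposition 2E16(a)]{ARP}\label{ip}
Let $G$ be generated by involutions $\rho_0,\ldots,\rho_{r-1}$, with non-consecutive ones commuting. If its facet group and vertex group are string C-groups and meet in $\langle\rho_1,\ldots,\rho_{r-2}\rangle$, then $G$ is a string C-group.
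\end{proposition}

Given regular polytopes $\mathcal K$ and $\mathcal L$, impose the relations of $\mathcal K$ on the facet group, those of $\mathcal L$ on the vertex group, and $(\rho_0\rho_{r-1})^2=1$. The universal polytope $\{\mathcal K,\mathcal L\}$ {\em exists} if the resulting group is a string C-group in which the groups of $\mathcal K$ and $\mathcal L$ embed. That group is then its automorphism group.

The group of a regular toroid is the quotient of a Euclidean Coxeter group by a lattice of translations. For $\{3,3,4,3\}_\s$ and its dual, this lattice is generated by the $s$-th powers of the shortest translations if $\s=(s,0,0,0)$, and of the translations $\sqrt2$ times as long if $\s=(s,s,0,0)$. For $\{4,3,3,4\}_{\mathbf u}$, where $\mathbf u$ is $(u,0,0,0)$, $(u,u,0,0)$ or $(u,u,u,u)$, we only need that the lattice consists of $u$-th powers of translations. We always write $s,t,u$ for the first entries of $\s,\mathbf t,\mathbf u$.

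Let $\ep_0,\ldots,\ep_5$ be the standard basis of $\R^6$, with the bilinear form
\[(x,y)=-x_0y_0+x_1y_1+\cdots+x_5y_5.\]
We call $(x,x)$ the {\em norm} of $x$. Hyperbolic space $\HH^5$ is the set of vectors $p$ of norm $-1$ with $p_0>0$. Groups act on the left. Let $\rho_0,\ldots,\rho_5$ be the reflections in
\[\ep_1-\ep_2,\quad \ep_2-\ep_3,\quad \ep_3-\ep_4,\quad \ep_4-\ep_5,\quad 2\ep_5,\quad -(\ep_0+\ep_1+\cdots+\ep_5).\]
This is the geometric representation of the Coxeter group $W:=[3,3,3,4,3]$. It preserves the lattice
\[L:=\{x\in\Z^6 : x_0+\cdots+x_5\text{ is even}\}.\]
The facet group consists of the signed permutations of $\ep_1,\ldots,\ep_5$. Put
\[e:=\ep_0+\ep_1,\qquad f:=\ep_0+\ep_2=\rho_0e.\]
These vectors have norm $0$, and $(e,f)=-1$. The fundamental simplex of $W$ has finite volume, and its only ideal vertex is $e$. The stabiliser of $e$ is the vertex group. We call the elements of $We$ {\em cusps}.

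We have $L=D\oplus\Z e\oplus\Z f$, where $D:=L\cap e^\perp\cap f^\perp$ is given by $x_0=x_1=x_2$. We use $(x_2,x_3,x_4,x_5)$ as coordinates on $D$. They are orthonormal and identify $D$ with the root lattice $D_4$. Let $D'$ be the sublattice of index $4$ spanned by the vectors of norm $4$. The lattice
\[L':=\{x\in L : (x,L)\subseteq2\Z\}=D'\oplus2\Z e\oplus2\Z f\]
is also invariant under $W$. The group $F:=\langle\rho_2,\ldots,\rho_5\rangle$ fixes $e$ and $f$, and acts on $D$ as the Weyl group of type $F_4$.

For $\lambda\in D$, define the {\em translation}
\begin{equation}\label{T}
T_\lambda x:=x+(x,e)\lambda-(x,\lambda)e-\tfrac12(\lambda,\lambda)(x,e)e.
\end{equation}
Then $T_\lambda T_\mu=T_{\lambda+\mu}$. For $0\neq d\in D$, the product of the reflections in $d$ and $d+je$ is $T_{\pm\lambda}$ with $\lambda=2jd/(d,d)$, the sign depending on the order of the factors. As $\ep_2-\ep_3=d-e$ with $d=(1,-1,0,0)$, the vertex group is $T_D\rtimes F$.

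Put $\Lambda_\s:=sD$ if $\s=(s,0,0,0)$, and $\Lambda_\s:=sD'$ if $\s=(s,s,0,0)$. Let $N_\s$ be the normal closure of $\{T_\lambda:\lambda\in\Lambda_\s\}$ in $W$. The group attached to $\mathcal P_\s$ is
\[G_\s:=W/N_\s.\]
Observe that $G_{(s,0,0,0)}$ is a quotient of $G_{(s,s,0,0)}$.

\section{The intersection property}\label{sec3}
We check the intersection property by reduction modulo a sublattice, the method used by Monson and Schulte in~\cite{MoS}.

\begin{proposition}\label{exists}
The polytope $\mathcal P_\s$ exists whenever $s\geq3$.
\end{proposition}
\begin{proof}
Let $M:=sL$ if $\s=(s,0,0,0)$, and $M:=sL'$ otherwise. By~(\ref{T}), $T_\lambda$ acts trivially on $L/M$ if and only if $\lambda\in\Lambda_\s$. Hence $G_\s$ acts on $L/M$, and so on $L/sL$.

By Minkowski's lemma, an integer matrix of finite order that is trivial modulo $s\geq3$ is trivial. So the facet group of $W$ embeds in $G_\s$. Suppose that $T_\lambda g$, with $g\in F$, acts trivially on $L/M$. Translations act trivially on $(L\cap e^\perp)/\Z e\cong D$, so $g$ is trivial on $D/sD$. Thus $g=1$ and $\lambda\in\Lambda_\s$. Hence the group of $\{3,3,4,3\}_\s$ embeds in $G_\s$.

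An element of $G_\s$ lying in both groups is a signed permutation that fixes $e$ modulo $s$. The ten vectors $\ep_0\pm\ep_i$ are distinct modulo $s$, so it fixes $\ep_1$ and lies in $\langle\rho_1,\ldots,\rho_4\rangle$. Now apply Proposition~\ref{ip}.
\end{proof}

\section{A non-linear diagram for even parameters}\label{sec4}
Let $V$ be the set of the sixteen vectors $w\in\{\pm1\}^5$ with an even number of negative entries. For $w\in V$, let $g_w$ be the reflection in
\[n_w:=\ep_0+w_1\ep_1+\cdots+w_5\ep_5.\]
It is a conjugate of $\rho_5$. Two distinct elements $w,w'$ of $V$ differ in two or four positions, and $(n_w,n_{w'})$ is $0$ or $-4$ accordingly. In the second case we join $w$ and $w'$ by an edge. This gives the $5$-regular Clebsch graph $\mathcal C$.

The sixteen mirrors bound a well-known right-angled polyhedron~\cite{PV,RT}. In the Klein model it is the polar of the half-cube. Its vertices are the ten ideal points $\ep_0\pm\ep_i$ and the sixteen interior points $\frac13\delta$ with $\delta\in\{\pm1\}^5\setminus V$, so it has finite volume. By Poincar\'e's theorem it is a fundamental region for
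\[P:=\langle g_w : w\in V\rangle,\]
and $P$ is the Coxeter group with diagram $\mathcal C$ and all edges labelled $\infty$. In particular $P$ has finite index in $W$, and every cusp is equivalent under $P$ to one of the $\ep_0\pm\ep_i$.

If $w,w'$ are adjacent and agree in position $i$, we say that the edge $\{w,w'\}$ {\em belongs} to the cusp $\ep_0+w_i\ep_i$. Four edges belong to each of the ten cusps. Given such a cusp, we write $h_1,h_2,h_3,h_4$ for the products $g_wg_{w'}$ along its four edges. These products commute.

\begin{lemma}\label{pres}
Let $s=2m$. Then $N_\s\leq P$, and $P/N_\s$ is obtained from $P$ by adding, for each of the ten cusps, the relations
\begin{align*}
&h_i^m=h_j^m=h_j^{-m}\quad(i\neq j) &&\text{if }\s=(s,0,0,0),\\
&h_i^{2m}=h_1^mh_2^mh_3^mh_4^m=1 &&\text{if }\s=(s,s,0,0).
\end{align*}
\end{lemma}
\begin{proof}
Let $\{w,w'\}$ belong to $e$, with $w_2=1$. Then $n_w\in D$ and $n_{w'}=2e-n_w$, so $g_wg_{w'}=T_{\pm n_w}$. The four vectors $n_w$ obtained in this way are
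\[(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).\]
Call them $\mu_1,\ldots,\mu_4$. The lattice $D$ is spanned by the vectors $\frac12(\mu_i\pm\mu_j)$, and $D'$ by the $\mu_i$ and $\frac12(\mu_1+\cdots+\mu_4)$. So the stated relators at $e$ generate the group of translations $T_{\Lambda_\s}$.

The signed permutations with an even number of sign changes permute the $g_w$ and are transitive on the ten cusps. Hence the same holds at each of these cusps. As $T_{\Lambda_\s}$ is normal in the stabiliser of $e$, the conjugate $\gamma T_{\Lambda_\s}\gamma^{-1}$ depends only on $\gamma e$. It is therefore conjugate in $P$ to one of the ten groups just described.
\end{proof}

\begin{proposition}\label{even}
If $s\geq6$ is even, then $G_{(s,0,0,0)}$ is infinite.
\end{proposition}
\begin{proof}
By Lemma~\ref{pres}, $P/N_\s$ maps onto the Coxeter group with diagram $\mathcal C$ and all edges labelled $s/2\geq3$. This group is infinite, since its diagram contains a cycle.
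\end{proof}

\begin{proposition}\label{four}
The group $G_{(4,4,0,0)}$ is infinite.
\end{proposition}
\begin{proof}
For $i=1,2,3$, let $\delta_i\in\{\pm1\}^3$ have its only positive entry in position $i$. Let $a_i$ and $b_i$ be the generators $g_w$ with $w=(\delta_i,1,1)$ and $w=(\delta_i,-1,-1)$. These six generators induce a hexagon in $\mathcal C$, whose edges are $\{a_i,b_j\}$ with $i\neq j$. For $\{i,j,k\}=\{1,2,3\}$, both $\{a_i,b_j\}$ and $\{a_j,b_i\}$ belong to $\ep_0-\ep_k$.

We let the generators act on $\R^4$, with coordinates $z_1,\ldots,z_4$, as follows.
\begin{itemize}
\item $a_i$ changes the signs of $z_i$ and $z_4$;
\item $b_i$ interchanges $z_i$ and $z_4$, and sends $(z_j,z_k)$ to $(1-z_k,1-z_j)$;
\item the other ten generators act trivially.
\end{itemize}
The $a_i$ commute, and $a_i$ commutes with $b_i$. Both $b_1b_3$ and $b_3b_1$ send $z$ to $(z_3,1-z_4,z_1,1-z_2)$, so by symmetry the $b_i$ commute. Hence we have an action of $P$.

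Now $a_1b_3$ sends $z$ to $(z_2-1,1-z_1,z_4,-z_3)$, and its square is the point reflection in $(0,1,0,0)$. By symmetry, both $(a_ib_j)^2$ and $(a_jb_i)^2$ act as the point reflection $c_k$ in the $k$-th unit vector. For an edge outside the hexagon, $(g_wg_{w'})^2$ acts trivially. So at each of the ten cusps, either all $h_i^2$ act trivially, or two act trivially and two act as the same involution. The relations of Lemma~\ref{pres} for $(4,4,0,0)$ therefore hold. Since $c_1c_2$ has infinite order, $P/N_{(4,4,0,0)}$ is infinite.
\end{proof}

\section{Weighted hyperplanes for odd parameters}\label{sec5}
In this section $s$ is odd and $N:=N_{(s,0,0,0)}$. Recall that $N$ acts trivially on $L/sL$. We count crossings with the hyperplanes of a congruence class, a source of cohomology that goes back to Millson~\cite{Mi} and to Kudla and Millson~\cite{KM}. The point here is to choose weights that cancel at every cusp.

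Let $X$ be the set of vectors of norm $8$ in $L$. For $x\in X$, put
\[\omega(x):=\begin{cases}-1&\text{if }x\in2L,\\ \phantom{-}1&\text{otherwise.}\end{cases}\]
The hyperplanes $x^\perp$ with $x\in X$ form a locally finite family in $\HH^5$. All points considered below are chosen off these hyperplanes. Let $\chi(x,p)$ be $1$ if $(x,p)>0$, and $0$ otherwise. For a class $\xi\in L/sL$ and two points $p,q$, define the finite sum
\[\Phi_\xi(p,q):=\sum_{x\in X\cap\xi}\omega(x)\bigl(\chi(x,q)-\chi(x,p)\bigr).\]
For all points $p,q,r$ and all $\gamma\in W$, we have
\begin{equation}\label{cocycle}
\Phi_\xi(p,q)+\Phi_\xi(q,r)=\Phi_\xi(p,r),\qquad \Phi_{\gamma\xi}(\gamma p,\gamma q)=\Phi_\xi(p,q).
\end{equation}

Let $B$ be the horoball $\{p\in\HH^5 : -(p,e)<\frac13\}$. It is invariant under every $T_\lambda$.

\begin{lemma}\label{horo}
If $x\in X$ and $(x,e)\neq0$, then $(x,p)$ has the sign of $(x,e)$ for all $p\in B$.
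\end{lemma}
\begin{proof}
The projection of $e$ to $x^\perp$ has norm $-(x,e)^2/8$. By the reverse Cauchy--Schwarz inequality, every $p\in\HH^5\cap x^\perp$ satisfies $|(p,e)|\geq1/\sqrt8>1/3$. So $(x,p)$ has constant sign on $B$, and we find this sign by letting $p$ tend to the ideal point $e$.
\end{proof}

\begin{lemma}\label{cancel}
We have $\Phi_\xi(p,\gamma p)=0$ for all $\xi$, all $p$ and all $\gamma\in N$.
\end{lemma}
\begin{proof}
Since $N$ fixes $\xi$, it follows from~(\ref{cocycle}) that $\gamma\mapsto\Phi_\xi(p,\gamma p)$ is a homomorphism $N\rightarrow\Z$ that does not depend on $p$. Moreover, conjugation by $W$ permutes these homomorphisms. It is therefore enough to prove the statement for all $\xi$ when $\gamma=T_{s\lambda}$ with $\lambda\in D$, and $p\in B$.

By Lemma~\ref{horo}, only vectors $x$ orthogonal to $e$ contribute to the sum. The vectors of norm $8$ in $D$ are the permutations of $(\pm2,\pm2,0,0)$. Hence $x=2r+ke$, where $r\in D$ has norm $2$ and $k\in\Z$. For such a vector, $\omega(x)=-(-1)^k$.

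Fix $r$. As $(e,p)<0$, the number $\chi(2r+ke,p)$ is $1$ for $k$ below some threshold and $0$ above it. By~(\ref{T}),
\[\chi(2r+ke,\gamma p)=\chi\bigl(2r+(k+2s(r,\lambda))e,\,p\bigr).\]
So $\chi(x,\gamma p)-\chi(x,p)$ is constant on a set of $2s|(r,\lambda)|$ consecutive values of $k$, and is zero elsewhere. The values of $k$ with $2r+ke\in\xi$ form at most one residue class modulo $s$. As $s$ is odd, this class has equally many even and odd members in the set. The contribution of $r$ is therefore zero.
\end{proof}

\begin{proposition}\label{odd}
If $s\geq5$ is odd, then $G_{(s,0,0,0)}$ is infinite.
\end{proposition}
\begin{proof}
Suppose that $N$ has finite index in $W$. Fix a point $o$ and put
\[\Pi_\xi(p):=\frac1{|W:N|}\sum_{\gamma\in W/N}\Phi_\xi(\gamma o,p).\]
By Lemma~\ref{cancel}, the terms do not depend on the coset representatives. From~(\ref{cocycle}) we get, for all $\gamma\in W$,
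\begin{equation}\label{potential}
\Phi_\xi(p,q)=\Pi_\xi(q)-\Pi_\xi(p),\qquad \Pi_{\gamma\xi}(\gamma p)=\Pi_\xi(p).
\end{equation}

By Lagrange's four-square theorem, there is $d\in D$ of norm $2s$. Let $\xi$ and $\xi'$ be the classes of
\[x_0:=2e-2f\qquad\text{and}\qquad x_0+2d.\]
They are distinct, because $s$ is odd and non-zero vectors of $sD$ have norm at least $2s^2$. Put $T:=T_d$ and $T':=\rho_0T_{-d}\rho_0$. Since $\rho_0$ interchanges $e$ and $f$ and fixes $D$ pointwise, we have
\[Tx_0=x_0+2d-2se,\qquad T'x_0=x_0+2d+2sf.\]
Thus $T\xi=T'\xi=\xi'$.

Write a vector $x$ of $\xi$ or $\xi'$ as
\[x=\bar x+ae-bf,\qquad \bar x\in D,\quad a\equiv b\equiv2\pmod s.\]
Then $(x,e)=b\neq0$ and $(x,f)=-a\neq0$. Choose $p\in B$ and $q\in\rho_0B$. Lemma~\ref{horo} gives $\Phi_{\xi'}(p,Tp)=0$. Hence, by~(\ref{potential}),
\[\Pi_{\xi'}(p)=\Pi_{\xi'}(Tp)=\Pi_\xi(p).\]
The same argument with $T'$ gives $\Pi_{\xi'}(q)=\Pi_\xi(q)$. Therefore
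\begin{equation}\label{equal}
\Phi_\xi(p,q)=\Phi_{\xi'}(p,q).
\end{equation}

We now compute both sides. Let $x$ as above have norm $8$, so that
\[(\bar x,\bar x)+2ab=8.\]
By Lemma~\ref{horo}, $x^\perp$ separates $p$ from $q$ if and only if $ab>0$. If $a$ and $b$ are negative, then $ab\geq(s-2)^2\geq9$, which is impossible. If they are positive, then $a=b=2$ and $\bar x=0$, that is $x=x_0$. So $\Phi_\xi(p,q)=1$ and $\Phi_{\xi'}(p,q)=0$, contradicting~(\ref{equal}).
\end{proof}

The next example shows how the finite group $G_{(3,0,0,0)}$ escapes this argument.

\begin{example}
Let $s=3$. Besides $x_0$, the class $\xi$ now contains the separating vectors with $\bar x=0$ and $(a,b)=(-1,-4)$ or $(-4,-1)$. The class $\xi'$ contains those with $(a,b)=(-1,-1)$ and $\bar x$ one of the three vectors of norm $6$ congruent to $2d$. Both sides of~(\ref{equal}) are equal to $3$.
\end{example}

We can now collect our results on the type $\{3,3,3,4,3\}$.

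\begin{theorem}\label{main}
The universal polytope $\mathcal P_\s$ exists for every $\s$. It is infinite if $s\geq5$ or if $\s=(4,4,0,0)$. Hence, apart from the three known finite polytopes, only $\mathcal P_{(4,0,0,0)}$ and $\mathcal P_{(3,3,0,0)}$ can be finite.
\end{theorem}
\begin{proof}
Existence is known for $s=2$ (see~\cite[Section 12C]{ARP}) and is Proposition~\ref{exists} for $s\geq3$. For $s\geq5$, the group $G_{(s,0,0,0)}$ is infinite by Propositions~\ref{even} and~\ref{odd}, and it is a quotient of $G_{(s,s,0,0)}$. The vector $(4,4,0,0)$ is covered by Proposition~\ref{four}.
\end{proof}

\section{The types $\{3,3,4,3,3\}$ and $\{3,4,3,3,4\}$}\label{sec6}
It is well known that the other two Coxeter groups are subgroups of finite index in $W$. Writing $\eta_i$ for the reflection in $2\ep_i$, we may take
\begin{align*}
W'&:=\langle\rho_1,\rho_2,\rho_3,\rho_4,\rho_5,\eta_1\rangle=[3,3,4,3,3],\\
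W''&:=\langle\rho_2,\rho_3,\rho_4,\rho_5,\eta_2,\rho_0\rangle=[3,4,3,3,4].
\end{align*}
Each fundamental simplex has two ideal vertices $v_1$ and $v_2$, whose stabilisers are the facet group $W_1$ and the vertex group $W_2$. These vertices are $e$ and $f$ for $W'$, and $e$ and $\ep_0+\ep_3$ for $W''$.

We call $\sqrt{(\lambda,\lambda)}$ the {\em length} of any conjugate of $T_\lambda$ in $W$. Non-trivial translations have length at least $\sqrt2$. Since $2\ep_2=(2,0,0,0)-2e$, we have $\langle F,\eta_2\rangle=T_{D'}\rtimes F$. This is the facet group of $W''$, and its conjugate by $\rho_0$ is the vertex group of $W'$. In these two groups, non-trivial translations have length at least $2$.

For a cusp $v$ and $h>0$, let $B(v,h):=\{p\in\HH^5 : -(p,v)\leq h\}$. We use two standard facts. A translation of length $\ell$ fixing $v$ moves the points of the horosphere $\partial B(v,h)$ through the Euclidean distance $h\ell$. Also, $B(v,h)$ and $B(v',h')$ are disjoint if $2hh'<-(v,v')$.

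The following proposition is an instance of the $2\pi$-theorem of Gromov and Thurston, in the coned-off form developed by Mosher and Sageev~\cite{MSa} and by Fujiwara and Manning~\cite{FM}. We go through the construction because our groups have torsion and because we need the intersection property.

\begin{proposition}\label{fill}
Let $W^*$ be $W'$ or $W''$. For $i=1,2$, let $\Lambda_i$ be a lattice of translations that is normal in $W_i$, and let $B_i$ be a horoball at $v_i$. Suppose that the distinct images of $B_1$ and $B_2$ under $W^*$ are disjoint, and that every non-trivial element of $\Lambda_i$ moves the points of $\partial B_i$ through more than $2\pi$. Then the quotient $G$ of $W^*$ by the normal closure of $\Lambda_1\cup\Lambda_2$ is an infinite string C-group with facet group $W_1/\Lambda_1$ and vertex group $W_2/\Lambda_2$.
\end{proposition}
\begin{proof}
Let $E_i$ be the flat torus $\partial B_i/\Lambda_i$. Then $B_i/\Lambda_i$ is the warped product of $(-\infty,1]$ and $E_i$ with warping function $\exp(r-1)$. Replace it by the Euclidean cone of radius $1$ over $E_i$, on which the finite group $W_i/\Lambda_i$ acts by isometries.

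The torus $E_i$ has no closed geodesic shorter than $2\pi$, so it is CAT(1) and the cone is CAT(0) \cite[II.4.16 and II.3.14]{BH}. Near $r=1$ the new warping function is $r$ on one side and $\exp(r-1)$ on the other, so it is convex. A warped product of CAT(0) spaces with a positive convex warping function is CAT(0) \cite{AB}. Hence the new metric is locally CAT(0) there too.

Making this replacement at both cusps of $\HH^5/W^*$ gives a compact non-positively curved orbispace. By van Kampen's theorem its fundamental group is $G$. Such an orbispace is developable \cite[III.$\mathcal G$.2.15]{BH}. That is, it is the quotient of a complete CAT(0) space $Y$ by an isometric action of $G$ whose point stabilisers are the local groups. In particular, the groups $W_i/\Lambda_i$ embed in $G$.

The edge $v_1v_2$ of the fundamental simplex now runs radially into the two cone points. It lifts to a local geodesic of $Y$, and hence to the unique geodesic between two points with stabilisers $W_1/\Lambda_1$ and $W_2/\Lambda_2$. An element of both stabilisers fixes this geodesic pointwise. It therefore lies in the local group at an interior point of the edge, which is $W_1\cap W_2$. By Proposition~\ref{ip}, $G$ is a string C-group.

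If $G$ were finite, it would fix a point of $Y$ \cite[II.2.8]{BH} and so be a local group. It would then be generated by five of its six generators, contradicting the intersection property.
\end{proof}

\begin{theorem}\label{others}
The following universal polytopes exist and are infinite.
\begin{enumerate}
\item $\{\{3,3,4,3\}_\s,\{3,4,3,3\}_{\mathbf t}\}$, whenever $s\geq5$ and $t\geq5$.
\item $\{\{3,4,3,3\}_{\mathbf t},\{4,3,3,4\}_{\mathbf u}\}$, whenever $t\geq5$ and $u\geq7$.
\end{enumerate}
\end{theorem}
\begin{proof}
Distinct cusps $v,v'$ satisfy $(v,v')\leq-1$. For (2), take $B_i:=B(v_i,0.7)$. The images of these horoballs are disjoint, as $2\cdot0.7^2<1$. The displacements are at least $0.7\cdot2t\geq7$ and $0.7\cdot\sqrt2\,u>6.9$. So Proposition~\ref{fill} applies.

For (1), the diagram of $W'$ is symmetric, so we may interchange $\s$ and $\mathbf t$. Unless $\s=\mathbf t=(5,0,0,0)$, we may therefore assume that $s\geq6$ or $\s=(5,5,0,0)$. Non-trivial elements of $\Lambda_1$ then have length at least $6\sqrt2$, and those of $\Lambda_2$ have length at least $10$. Take $B_1:=B(e,0.75)$ and $B_2:=B(f,0.63)$, so that all displacements are at least $6.3>2\pi$.

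Since $\eta_1e=e-2\ep_1$ and $2\ep_1\in L'$, the orbit $W'e$ lies in $e+L'$. Hence distinct $v,v'\in W'e$ have even inner product, so $(v,v')\leq-2$. The images of $B_1$ are thus disjoint. The other pairs are disjoint because $2\cdot0.75\cdot0.63<1$. So Proposition~\ref{fill} applies again.

Finally, let $\s=\mathbf t=(5,0,0,0)$. Both lattices lie in $N_{(5,0,0,0)}$. So $G$ maps onto the image of $W'$ in $G_{(5,0,0,0)}$, which has finite index and is infinite by Proposition~\ref{odd}. Also, $G$ acts on $L/5L$. As in the proof of Proposition~\ref{exists}, and because $D'\cap5D=5D'$, both groups $W_i/\Lambda_i$ act faithfully. If the image of $T_\lambda g\in W_1$, with $g\in F$, lies in the vertex group, then it fixes $f$ modulo $5L$. By~(\ref{T}) this forces $\lambda\in5D$. So the facet group and the vertex group meet in $F$, and Proposition~\ref{ip} completes the proof.
\end{proof}

The argument of Proposition~\ref{fill} can also be applied to $W$, where disjointness requires $h<1/\sqrt2$. It then covers $(s,0,0,0)$ for $s\geq7$ and $(s,s,0,0)$ for $s\geq5$. It does not reach $(5,0,0,0)$, $(6,0,0,0)$ or $(4,4,0,0)$.

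\section{Open problems}\label{sec7}
Two cases of the conjecture for the type $\{3,3,3,4,3\}$ remain.

\begin{problem}
Decide whether $\mathcal P_{(4,0,0,0)}$ and $\mathcal P_{(3,3,0,0)}$ are finite.
\end{problem}

By Lemma~\ref{pres}, the first case is equivalent to a question about a group generated by sixteen involutions, indexed by the vertices of the Clebsch graph. Non-adjacent generators commute, and the four edges belonging to each cusp have the same commutator. The polytope is finite if and only if this group is.

\begin{problem}
Classify the finite universal locally toroidal polytopes of type $\{3,3,4,3,3\}$ with $\min(s,t)\leq4$, and those of type $\{3,4,3,3,4\}$ with $t\leq4$ or $u\leq6$.
\end{problem}

\end{document}
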